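\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\argmax}{argmax}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Curvature Characterizes Regret in Online Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curvature of the feasible set is known to be sufficient for fast rates in several models of online optimization. We show that, suitably measured, it is also necessary, and that it determines the optimal rate.
\begin{itemize}
\item For Online Linear Optimization with any compact convex playing set and any compact gain set in $\R^d$, logarithmic regret is possible if and only if the playing set is strongly convex \emph{relative to the gains}. Whenever some algorithm has logarithmic regret, so does plain Follow the Leader.
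\item A single modulus of curvature determines the minimax regret of every such problem up to a factor $O(d\log T)$. The same holds for arbitrary Lipschitz losses, convex or not. For linear gains, a parameter-free algorithm with one linear optimization per round is near-optimal on all problems simultaneously.
\item Under the growth condition of Huang et al., or with the hints of Dekel et al., we determine the minimax regret of every convex body up to a factor $O(\log\log T)$, with no dependence on the dimension. For $q$-uniformly convex bodies with $q>2$, this improves the known exponent $\frac{q-2}{q-1}$ to the optimal $\frac{q-2}{2(q-1)}$.
\end{itemize}
\end{abstract}

\section{Introduction}

In \emph{Online Linear Optimization} (OLO) we are given a compact convex playing set $K\subseteq\R^d$ and a compact gain set $\cG\subseteq\R^d$. In round $t$ the algorithm picks $x_t\in K$ and then sees $g_t\in\cG$. Writing $s_t:=g_1+\dots+g_t$, its regret is
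$$\max_{x\in K}\ip{s_T}{x}-\sum_{t=1}^T\ip{g_t}{x_t}.$$
Let $V_T$ be the \emph{minimax regret}, that is, the smallest worst-case regret of any algorithm. We always have $V_T=O(\sqrt T)$. This paper asks for which pairs $(K,\cG)$ one can do better, and by how much.

\paragraph{Curvature and Follow the Leader.}
The body $K$ is \emph{$q$-uniformly convex} if, for some $\lambda>0$ and all $x,y\in K$, it contains the ball of radius $\lambda\|x-y\|^q$ around $\frac{x+y}2$. For $q=2$ it is called \emph{strongly convex}. Follow the Leader (FTL) plays any $x_t\in\argmax_{x\in K}\ip{s_{t-1}}{x}$. On strongly convex bodies FTL has regret $O(\log T)$ in each of the following cases: the convex hull of $\cG$ avoids the origin~\cite{FJ}; the \emph{growth condition} $\|s_t\|\ge\gamma t$ holds~\cite{huang}; the gains are non-negative~\cite{molinaro}. Molinaro~\cite{molinaro} explains such results by an informal principle, which combines Lipschitz gradients of the support function with the absence of cancellations among the gains. These conditions are sufficient. They do not tell us whether curvature is needed, or whether a cleverer algorithm can have logarithmic regret where FTL does not.

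\paragraph{Intermediate rates.}
On $q$-uniformly convex bodies with $q>2$, FTL has regret $O(T^{\frac{q-2}{q-1}})$ under the growth condition~\cite{kerdreux}. The same exponent is known when the algorithm receives \emph{hints}, namely unit vectors $h_t$ with $\ip{h_t}{g_t}\ge\gamma\|g_t\|$~\cite{dekel,bhaskara}. These bounds beat $\sqrt T$ only for $q<3$. Tsuchiya and Ito~\cite{TI} reach the exponent $\frac{q-2}{2(q-1)}$, up to logarithms, but for stochastic gains.

\paragraph{General characterizations.}
When $\cG$ is centrally symmetric, the optimal regret is governed by the best available regularizer~\cite{SST,GSJ}, but there are no fast rates in that case. Abernethy et al.~\cite{AABR} expressed $V_T$ as a Jensen gap over stochastic processes and deduced a sufficient smoothness condition for logarithmic regret. The closest work to ours is that of Frongillo et al.~\cite{FLMS}. For proper losses on a \emph{finite} set of $k$ outcomes, possibly unbounded, they determine the minimax regret up to a factor $O(k\log T)$ with a single algorithm. A logarithmic gap cannot decide when the regret is $O(\log T)$, and most gain sets have infinitely many extreme points.

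\subsection{Our Results}

Norms are Euclidean and logarithms are natural. We scale so that $\cG$ lies in the unit ball, and let $D>0$ be the diameter of $K$.

\paragraph{When regret is logarithmic.}
The right notion of strong convexity measures both distance and depth through the gains.

\begin{definition}\label{def:rel}
$K$ is \textbf{$\lambda$-strongly convex relative to $\cG$} if for all $x,y\in K$ there is $z\in K$ such that
$$\ip gz\ \ge\ \Big\langle g,\frac{x+y}2\Big\rangle+\lambda\ip g{x-y}^2\qquad\text{for all }g\in\cG.$$
\end{definition}

\begin{thm}\label{thm:log}
For every OLO problem $(K,\cG)$ the following are equivalent:
\begin{enumerate}
\item Some algorithm has regret $O(\log T)$.
\item FTL, with arbitrary tie-breaking, has regret $O(\log T)$.
\item $K$ is $\lambda$-strongly convex relative to $\cG$ for some $\lambda>0$.
\end{enumerate}
Moreover, either $V_T=0$ for all $T$, or $V_T=\Omega(\log T)$.
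\end{thm}

This turns the principle of~\cite{molinaro} into an exact criterion. It also gives new examples: with non-negative gains, FTL has logarithmic regret on every $\ell_q$ ball with $1<q<\infty$, although these balls are not strongly convex for $q>2$ (Section~\ref{sec:apps}).

\paragraph{All other rates.}
For a finitely supported distribution $P$ on $\cG$, let $\sigma(P):=\max_{x\in K}\E_{g\sim P}\ip gx$. Define the Jensen gap and the Hellinger distance by
$$J(P,Q):=\frac{\sigma(P)+\sigma(Q)}2-\sigma\Big(\frac{P+Q}2\Big),\qquad H(P,Q)^2:=\sum_g\Big(\sqrt{P(g)}-\sqrt{Q(g)}\Big)^2.$$

\begin{definition}\label{def:mod}
The \textbf{modulus} of the problem is $\omega(\tau):=\sup\{J(P,Q):H(P,Q)\le\tau\}$. We also write $\kappa(n):=n\,\omega(1/\sqrt n)$.
\end{definition}

Thus $\omega$ is a modulus of smoothness of the support function of $K$, and it is small when $K$ is curved. Moduli with respect to the Hellinger distance go back to Donoho and Liu~\cite{DL} in statistical estimation.

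\begin{thm}\label{thm:rates}
For every OLO problem and all integers $1\le n\le T$,
\begin{equation}\label{eq:lower}
V_T\ \ge\ \frac{\kappa(n)}{256}\log\frac{eT}n.
\end{equation}
Conversely, let $A_t:=I+\sum_{i\le t}g_ig_i^\top$. The algorithm that draws $Z_{t-1}\sim N(0,A_{t-1}/d)$ and plays $x_t\in\argmax_{x\in K}\ip{s_{t-1}+Z_{t-1}}x$ has, on every gain sequence, expected regret at most
$$D+20\,d^{3/2}\,\big(D+48\kappa(T)\big)\log(1+T/d).$$
\end{thm}

Taking $n=T$, the regret of this algorithm is $O(d^{3/2}(V_T+D)\log T)$ on every problem. It needs no knowledge of $\cG$, $T$ or the curvature. The lower bound uses i.i.d.\ gains, so in fixed dimension an adversary is at most logarithmically stronger than an unknown distribution.

\paragraph{Nonlinear losses.}
Let $W\subseteq\R^d$ be compact with diameter $D$, let $\cG$ be any set, and let each loss $\ell(\cdot,g)$ be $L$-Lipschitz on $W$. The algorithm may randomize, which is unnecessary when $W$ and the losses are convex. Let $K$ be the set of gain functions $x(g)=-\E_{w\sim\nu}\ell(w,g)$ of the randomized actions $\nu$. Read Definitions~\ref{def:rel} and~\ref{def:mod} with $x(g)$ in place of $\ip gx$.

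\begin{thm}\label{thm:general}
In this setting \eqref{eq:lower} holds, and $V_T=O\big(d\,(LD+\kappa(T))\log T\big)$ for $T\ge2$, with an absolute constant. Moreover, $V_T=O(\log T)$ if and only if $K$ is strongly convex relative to $\cG$, and this is equivalent to mixability in the sense of Vovk~\cite{vovk}.
\end{thm}

Mixability, and in particular exp-concavity~\cite{HAK}, is the classical sufficient condition for logarithmic regret. The theorem shows that for Lipschitz losses in finite dimension there is no other way to obtain it.

\paragraph{Growth condition and hints.}
In these two models we remove the dependence on the dimension and almost all of the logarithmic gap. For a convex body $K\subseteq\R^d$ with $d\ge2$, let
\begin{equation}\label{eq:rho}
\rho(\tau):=\max_{x,y\in K}\Big[\frac\tau2\|x-y\|-\dist\Big(\frac{x+y}2,\partial K\Big)\Big].
\end{equation}
This is the Legendre transform of the usual modulus of convexity of $K$.

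\begin{thm}\label{thm:growth}
Fix $\gamma\in(0,1)$ and consider gains with $\|g_t\|\le1$. Let $U_T$ be the minimax regret either under the growth condition or with hints, with parameter $\gamma$. There are $c_\gamma,C_\gamma>0$, depending only on $\gamma$, such that
$$c_\gamma\max_{n\le T}\ n\,\rho\Big(\frac1{\sqrt n}\Big)\log\frac{eT}n\ \le\ U_T\ \le\ C_\gamma\sum_{t=1}^T\rho\Big(\frac1{\sqrt t}\Big).$$
The sum on the right is at most $1+\log\log(eT)$ times the maximum on the left.
\end{thm}

\begin{cor}\label{cor:growth}
In both models, $U_T=O(\log T)$ if and only if $K$ is strongly convex, and $U_T=o(\sqrt T)$ if and only if $K$ is strictly convex. If $K$ is $q$-uniformly convex with $q>2$, then $U_T=O(T^{\frac{q-2}{2(q-1)}})$, and this is tight for the $\ell_q$ ball.
\end{cor}

The algorithm solves one bilinear saddle-point problem per round and uses the values of $\rho$. The proof reduces the growth condition to hints, which explains why the two models have the same rates, a coincidence noted in~\cite{kerdreux}. There is no conflict with the $\Omega(T^{\frac{q-2}{q-1}})$ bound of~\cite{bhaskara}, where the gains are measured in the dual norm of $\ell_q$ and the dimension grows with $T$.

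\section{Preliminaries}

\paragraph{Games.}
We treat linear and nonlinear gains together. A \emph{game} consists of a set $\cG$ and a convex set $K$ of real functions on $\cG$ that is compact under pointwise convergence. We require a number $M>0$ with $|x(g)-y(g)|\le M$ for all $x,y\in K$ and $g\in\cG$. In OLO we take $x(g)=\ip gx$ and $M=D$. In Theorem~\ref{thm:general} we take $M=LD$; there $K$ is compact because it is a continuous image of the set of probability measures on $W$. A randomized algorithm can be replaced by its mean action, so lower bounds need only consider deterministic algorithms.

All distributions on $\cG$ are finitely supported. We write $x(P):=\E_{g\sim P}\,x(g)$, so $\sigma(P)=\max_{x\in K}x(P)$. For vectors we write $\sigma_K(s):=\max_{x\in K}\ip sx$ and $\|v\|_A^2:=v^\top Av$.

\begin{lemma}\label{lem:dom}
If $\phi:\cG\to\R$ satisfies $\E_P\,\phi\le\sigma(P)$ for all $P$, then some $z\in K$ satisfies $z\ge\phi$ on $\cG$.
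\end{lemma}
\begin{proof}
For each finite $F\subseteq\cG$, the minimax theorem gives $z\in K$ with $z\ge\phi$ on $F$. So the closed sets $\{z\in K:z(g)\ge\phi(g)\}$ have the finite intersection property, and $K$ is compact.
\end{proof}

\paragraph{Hellinger distance.}
Given $P$ and $Q$, put $R:=\frac{P+Q}2$ and $r:=\frac{P-Q}{P+Q}$ on the support of $R$. Then $P=(1+r)R$, $Q=(1-r)R$ and $H(P,Q)^2=\E_R\big(2-2\sqrt{1-r^2}\big)$. Hence
\begin{equation}\label{eq:hell}
\E_R\,r^2\ \le\ H(P,Q)^2\ \le\ 2\,\E_R\,r^2.
\end{equation}
We also use Le Cam's inequality $\sum\min(\pi,\pi')\ge\frac12\big(\sum\sqrt{\pi\pi'}\big)^2$ for distributions $\pi,\pi'$. It implies that if $H(P,Q)^2\le1/t$, then
\begin{equation}\label{eq:lecam}
\sum\min\big(P^{\otimes(t-1)},Q^{\otimes(t-1)}\big)\ \ge\ \tfrac12\big(1-\tfrac1{2t}\big)^{2t}\ \ge\ \tfrac18.
\end{equation}

\section{Low Regret Forces Curvature}\label{sec:nec}

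The results of this section hold for every game. We show that a Jensen gap at one scale persists at all finer scales, and that each scale contributes to the regret. We then convert a small modulus into approximate strong convexity.

\subsection{Subdividing a Jensen Gap}

The gap between $P$ and $Q$ may be concentrated near an endpoint of the segment joining them, where the Hellinger metric degenerates. We therefore slow down near the endpoints, in the spirit of the weighted moduli of Ditzian and Totik~\cite{DT}. Let $\theta(u):=u(2-|u|)$ for $|u|\le1$, and $\theta(u):=\mathrm{sign}(u)$ otherwise. With $R$ and $r$ as above, set $P_u:=(1+\theta(u)r)R$.

\begin{lemma}\label{lem:sub}
For all $u\in\R$ and $h\in(0,1]$ we have $H(P_u,P_{u+h})\le h\,H(P,Q)$. Moreover,
$$\int_{-2}^{1}J(P_u,P_{u+h})\,du\ \ge\ \frac{h^2}4\,J(P,Q).$$
\end{lemma}
\begin{proof}
For $|u|<1$ we have $\theta'(u)=2(1-|u|)$ and $1+\theta(u)r\ge(1-|u|)^2$. So $u\mapsto\sqrt{1+\theta(u)r(g)}$ is $|r(g)|$-Lipschitz, and the first claim follows from \eqref{eq:hell}.

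Both sides of the second claim are linear in the continuous convex function $f(y):=\sigma((1+yr)R)$ on $[-1,1]$, and both vanish when $f$ is affine. By uniform approximation with piecewise linear convex functions, it suffices to treat $f(y)=|y-c|$ with $|c|<1$. The midpoint Jensen gap of this function between $y_1\le c\le y_2$ is $\min(c-y_1,y_2-c)$. In particular, the gap between $-1$ and $1$ is $1-|c|$.

Write $c=\theta(v)$, and by symmetry assume $v\ge0$ in the following estimate. For $s\in[0,1]$,
$$\theta(v)-\theta(v-s)\ \ge\ \theta(v+s)-\theta(v)\ \ge\ s(1-|c|).$$
The first inequality holds because $\theta'$ is even and non-increasing on $[0,\infty)$. The second holds because $\theta$ is concave there and $\theta(v+1)=1$. So for $u=v-s$ with $s\in[0,h]$, the integrand is at least $\min(s,h-s)(1-|c|)$. This integrates to $\frac{h^2}4(1-|c|)$, and the integrand is non-negative elsewhere.
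\end{proof}

If $H(P,Q)>\tau$, the lemma with $h=\tau/H(P,Q)$ gives $3\omega(\tau)\ge\frac{h^2}4J(P,Q)$. Hence for all $P,Q$ and $\tau>0$,
\begin{equation}\label{eq:double}
J(P,Q)\ \le\ \omega(\tau)\Big(1+\frac{12\,H(P,Q)^2}{\tau^2}\Big).
\end{equation}

\subsection{Proof of the Lower Bound \eqref{eq:lower}}

Fix $P,Q$ with $H(P,Q)^2\le1/n$, and fix an algorithm. Draw $u$ uniformly from $[-2,2]$, and then draw the gains i.i.d.\ from $P_u$. Let $L_t(u):=\E[\sigma(P_u)-x_t(P_u)\mid u]\ge0$. Given $u$, the expected regret is at least $\sum_tL_t(u)$.

Let $h:=\min(1,\sqrt{n/t})$, so that $H(P_u,P_{u+h})^2\le1/t$. For every $x\in K$, the average of $\sigma(P_u)-x(P_u)$ and $\sigma(P_{u+h})-x(P_{u+h})$ is at least $J(P_u,P_{u+h})$. Since $x_t$ is a function of $t-1$ samples, \eqref{eq:lecam} gives
$$\frac{L_t(u)+L_t(u+h)}2\ \ge\ \frac18\,J(P_u,P_{u+h}).$$
Integrating over $u\in[-2,1]$ and using Lemma~\ref{lem:sub}, we get $\frac14\int_{-2}^2L_t\ge\frac{h^2}{128}J(P,Q)$. Finally, $\sum_{t\le T}\min(1,n/t)\ge\frac n2\log\frac{eT}n$. Taking the supremum over $P,Q$ proves \eqref{eq:lower}.\qed

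\subsection{From the Modulus to Strong Convexity}

The next lemma is a version of the Bernstein condition of statistical learning (see~\cite{vanErven}). It holds in every game, with an error given by the modulus.

\begin{lemma}\label{lem:bern}
Let $\tau>0$ and $\beta\ge M+48\,\omega(\tau)/\tau^2$. For all $x,y\in K$ and all $P$,
$$\sigma(P)-\frac{x(P)+y(P)}2\ \ge\ \frac{\E_P(x-y)^2}{10\beta}-\omega(\tau).$$
\end{lemma}
\begin{proof}
Let $\Delta$ be the left-hand side and $Y:=(x-y)/2$. Take moments under $P$. The function $r:=(Y-\E Y)/\beta$ has mean zero and $|r|\le1$, so $P_\pm:=(1\pm r)P$ are distributions. Playing $x$ against $P_+$ and $y$ against $P_-$ gives
$$J(P_+,P_-)\ \ge\ \E[rY]-\Delta\ =\ \frac{\Var Y}\beta-\Delta.$$
On the other hand, \eqref{eq:hell} and \eqref{eq:double} give
$$J(P_+,P_-)\ \le\ \omega(\tau)+\frac{24\,\omega(\tau)\Var Y}{\tau^2\beta^2}\ \le\ \omega(\tau)+\frac{\Var Y}{2\beta}.$$
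Hence $\Delta\ge\frac{\Var Y}{2\beta}-\omega(\tau)$. Also $\Delta\ge|\E Y|\ge2(\E Y)^2/\beta$, since $|Y|\le\beta/2$. Adding a quarter of the second bound to the first gives $\frac54\Delta\ge\frac{\E Y^2}{2\beta}-\omega(\tau)$, which implies the claim.
\end{proof}

\begin{lemma}\label{lem:equiv}
In every game:
\begin{enumerate}
\item $K$ is strongly convex relative to $\cG$ if and only if $\sup_n\kappa(n)<\infty$.
\item If $V_T=O(\log T)$, then $\sup_n\kappa(n)<\infty$.
\item Either $V_T=0$ for all $T$, or $V_T=\Omega(\log T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $\kappa$ is bounded, and let $\beta:=M+48\sup_n\kappa(n)$. Apply Lemma~\ref{lem:bern} with $\tau=1/\sqrt n$ and let $n\to\infty$. Then $\phi:=\frac{x+y}2+\frac{(x-y)^2}{10\beta}$ satisfies the hypothesis of Lemma~\ref{lem:dom}, which provides $z$. Conversely, suppose Definition~\ref{def:rel} holds, and let $x,y$ be optimal for $P,Q$. Since $\sigma(R)\ge z(R)$,
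$$J(P,Q)\le\E_R\Big[\frac{r(x-y)}2-\lambda(x-y)^2\Big]\le\frac{\E_R\,r^2}{16\lambda}\le\frac{H(P,Q)^2}{16\lambda}.$$

(2) Fixing $n$ in \eqref{eq:lower} gives $\kappa(n)\le256\liminf_TV_T/\log T$.

(3) If $\kappa(1)>0$, use \eqref{eq:lower} with $n=1$. Otherwise $J\equiv0$ by \eqref{eq:double}, so $\sigma$ is affine. Lemma~\ref{lem:dom}, applied to $\phi(g):=\max_xx(g)$, gives an action that is optimal for every $g$. Hence $V_T=0$.
\end{proof}

\section{Following the Leader}

We now return to OLO. Both proofs below use the elliptical potential argument of~\cite{HAK}. It is based on the identities
\begin{equation}\label{eq:det}
\frac{\det(A+gg^\top)}{\det A}=1+\|g\|_{A^{-1}}^2=\frac1{1-\|g\|^2_{(A+gg^\top)^{-1}}}\qquad(A\succ0).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:log}}

By Lemma~\ref{lem:equiv}, it only remains to show that item 3 implies item 2. Decreasing $\lambda$ if needed, assume $2\lambda D\le1$. The regret of FTL is $\sum_te_t$, where
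$$e_t:=\sigma_K(s_t)-\sigma_K(s_{t-1})-\ip{g_t}{x_t}=\max_{y\in K}\big[\ip{g_t}{y-x_t}-\ip{s_{t-1}}{x_t-y}\big].$$
Fix $y\in K$, put $v:=y-x_t$, and let $z$ be given by Definition~\ref{def:rel} for the pair $x_t,y$. Since $\ip{s_{t-1}}{x_t}\ge\ip{s_{t-1}}z$, we get $\ip{s_{t-1}}{x_t-y}\ge2\lambda\sum_{i<t}\ip{g_i}v^2$. Let $B_t:=\frac1TI+\sum_{i\le t}g_ig_i^\top$. Using $\|v\|\le D$ and $2\lambda D\le1$,
$$\ip{s_{t-1}}{x_t-y}\ \ge\ 2\lambda\Big(\|v\|_{B_t}^2-\ip{g_t}v^2-\frac{D^2}T\Big)\ \ge\ 2\lambda\|v\|_{B_t}^2-|\ip{g_t}v|-\frac DT.$$
Therefore
$$e_t\ \le\ \max_v\Big[2\|g_t\|_{B_t^{-1}}\|v\|_{B_t}-2\lambda\|v\|_{B_t}^2\Big]+\frac DT\ \le\ \frac{\|g_t\|_{B_t^{-1}}^2}{2\lambda}+\frac DT.$$
By \eqref{eq:det}, $\|g_t\|^2_{B_t^{-1}}\le\log\frac{\det B_t}{\det B_{t-1}}$. Summing over $t$, the regret is at most $D+\frac d{2\lambda}\log(1+T^2)$.\qed

\subsection{Proof of Theorem~\ref{thm:rates}}

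The lower bound was proved in Section~\ref{sec:nec}. For the upper bound we use the smoothing view of perturbed leaders~\cite{ALST}. Other data-dependent perturbations appear in~\cite{dewasurendra,FLMS,wei}. What we need here is that the modulus confines all perturbed leaders to a small ellipsoid. Let $\beta:=D+48\kappa(T)$.

\begin{lemma}\label{lem:stab}
Let $0\le t\le T$ and $h\in\R^d$. If $x$ maximizes $\ip{s_t}\cdot$ over $K$ and $y$ maximizes $\ip{s_t+h}\cdot$ over $K$, then $\|y-x\|_{A_t}\le\beta\,(1+5\|h\|_{A_t^{-1}})$.
\end{lemma}
\begin{proof}
For $t=0$ this follows from $D\le\beta$. For $t\ge1$, apply Lemma~\ref{lem:bern} with $\tau=1/\sqrt T$ to the empirical distribution of $g_1,\dots,g_t$, and multiply by $2t$:
$$\ip{s_t}{x-y}\ \ge\ \frac{\|y-x\|_{A_t}^2-D^2}{5\beta}-2\kappa(T)\ \ge\ \frac{\|y-x\|_{A_t}^2}{5\beta}-\frac\beta5.$$
By optimality of $y$, the left-hand side is at most $\ip h{y-x}\le\|h\|_{A_t^{-1}}\|y-x\|_{A_t}$. Solving the quadratic inequality gives the claim.
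\end{proof}

Let $\Phi_t:=\E\,\sigma_K(s_t+Z_t)$. Jensen's inequality gives $\Phi_T\ge\sigma_K(s_T)$, and $\Phi_0\le D\,\E\|Z_0\|\le D$.

Fix a round $t$, and abbreviate $s=s_{t-1}$, $A=A_{t-1}$, $Z=Z_{t-1}$, $g=g_t$ and $l_t:=\|g\|_{A^{-1}}^2\le1$. The function $f(a):=\E\,\sigma_K(s+Z+ag)$ is smooth, with $f(0)=\Phi_{t-1}$ and $f'(0)=\E\ip g{x_t}$. Let $\xi$ be an independent standard Gaussian. Then $Z_t$ is distributed as $Z+\xi g/\sqrt d$, so $\Phi_t=\E f(1+\xi/\sqrt d)$.

Let $x$ be a maximizer of $\ip s\cdot$ over $K$. The random variable $S:=d\,\ip g{A^{-1}Z}$ has mean zero and variance $d\,l_t$. Differentiating the Gaussian density gives
$$f''(a)=\E\big[\ip g{\nabla\sigma_K(s+Z+ag)-x}\cdot S\big].$$
Here $\nabla\sigma_K(s+Z+ag)$ exists almost surely and is the maximizer of $\ip{s+Z+ag}\cdot$ over $K$. By Lemma~\ref{lem:stab} and $\E\|Z\|_{A^{-1}}^2=1$, the first factor has $L_2$ norm at most $\sqrt{l_t}\,\beta(6+5|a|)$. Hence $f''(a)\le\sqrt d\,\beta\,l_t\,(6+5|a|)$.

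The random variable $a=1+\xi/\sqrt d$ satisfies $\E a=1$, $\E a^2\le2$ and $\E|a|^3\le\sqrt{20}$. By Taylor's theorem,
$$\Phi_t-\Phi_{t-1}-\E\ip{g_t}{x_t}\ \le\ \sqrt d\,\beta\,l_t\;\E\big[3a^2+\tfrac56|a|^3\big]\ \le\ 10\sqrt d\,\beta\,l_t.$$
Finally, \eqref{eq:det} gives $\sum_tl_t\le2\sum_t\log(1+l_t)=2\log\det A_T\le2d\log(1+T/d)$. Summing over $t$ completes the proof.\qed

\subsection{Applications}\label{sec:apps}

\paragraph{Strongly convex bodies.}
Let $K$ be strongly convex with constant $\lambda$, and suppose a unit vector $u$ satisfies $\ip ug\ge\gamma\|g\|$ on $\cG$. Then $z=\frac{x+y}2+\lambda\|x-y\|^2u$ shows that $K$ is $\lambda\gamma$-strongly convex relative to $\cG$. This recovers the logarithmic regret of FTL for non-negative gains~\cite{molinaro}, and for gains whose convex hull avoids the origin~\cite{FJ}.

\paragraph{All $\ell_q$ balls.}
Let $K$ be the $\ell_q$ ball with $1<q<\infty$, let $p=\frac q{q-1}$, and let $\cG\subseteq\R_+^d$. On the positive orthant, the Hessian of $\|s\|_p$ is at most $(p-1)\,\mathrm{diag}(1/s_i)$. So $(p-1)\sum_is_i\log s_i-\|s\|_p$ is convex there. If $a,b$ are the means of $P,Q$, it follows that
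$$J(P,Q)\ \le\ (p-1)\sum_i\frac{(a_i-b_i)^2}{2(a_i+b_i)}\ \le\ (p-1)\,\E_R\big[\|g\|_1\,r^2\big]\ \le\ (p-1)\sqrt d\,H(P,Q)^2,$$
where the middle step is Cauchy--Schwarz. Thus $\kappa$ is bounded, and FTL has regret $O(\log T)$.

\section{Beyond Linear Gains}

We prove Theorem~\ref{thm:general}. The lower bound and the necessity of relative strong convexity were proved in Section~\ref{sec:nec}. For the upper bound we run Vovk's Aggregating Algorithm~\cite{vovk} on a net. We pass from the Bernstein condition to approximate mixability by the standard argument (see~\cite{vanErven}).

Let $\tau,\beta$ be as in Lemma~\ref{lem:bern}, and let $\eta:=1/(5\beta)$. If $x$ is optimal for $P$, that lemma gives $\sigma(P)-y(P)\ge\eta\,\E_P(y-x)^2-2\omega(\tau)$ for all $y\in K$. Since $e^a\le1+a+a^2$ for $|a|\le1$, we obtain $\E_P\,e^{\eta(y-x)}\le1+2\eta\,\omega(\tau)$. For a finitely supported distribution $\mu$ on $K$, define
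$$\phi_\mu(g):=\frac1\eta\log\E_{y\sim\mu}\,e^{\eta y(g)}.$$
Jensen's inequality gives $\E_P\,\phi_\mu\le\sigma(P)+2\omega(\tau)$ for all $P$. By Lemma~\ref{lem:dom},
\begin{equation}\label{eq:mix}
\text{some }z\in K\text{ satisfies }z\ge\phi_\mu-2\omega(\tau).
\end{equation}

Take $\tau=1/\sqrt T$ and $\beta=LD+48\kappa(T)$. Let $N\subseteq K$ consist of the gain functions of a $(D/T)$-net of $W$, with $|N|\le(1+2T)^d$. In round $t$, let $\mu_t(y)\propto\exp(\eta\sum_{i<t}y(g_i))$ on $N$, and play the action given by \eqref{eq:mix} for $\mu_t$. Telescoping gives
$$\sum_t\phi_{\mu_t}(g_t)\ \ge\ \max_{y\in N}\sum_ty(g_t)-\frac{\log|N|}\eta.$$
The net loses at most $LD$ in total, so
$$V_T\ \le\ 5d\,\big(LD+48\kappa(T)\big)\log(1+2T)+2\kappa(T)+LD.$$
By Lemma~\ref{lem:equiv}, this is $O(\log T)$ when $K$ is strongly convex relative to $\cG$.

It remains to treat mixability. The game is \emph{mixable} if, for some $\eta>0$, every $\phi_\mu$ is dominated by an element of $K$. If $\kappa$ is bounded, this follows from the argument above with $\beta=M+48\sup_n\kappa(n)$ and $\tau=1/\sqrt n\to0$. Conversely, for $\mu$ uniform on $\{x,y\}$ we have $\phi_\mu=\frac{x+y}2+\frac1\eta\log\cosh\frac{\eta(x-y)}2$. Since $|x-y|\le M$, the last term is at least a positive constant times $(x-y)^2$.\qed

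\section{Dimension-Free Rates: Growth Condition and Hints}

Throughout this section $K$ is a convex body and $d\ge2$. For $m\in K$ we have $\dist(m,\partial K)=\min_{\|u\|=1}[\sigma_K(u)-\ip um]$. Substituting this into \eqref{eq:rho} gives a Lindenstrauss-type duality formula~\cite{lindenstrauss}:
\begin{equation}\label{eq:dual}
\rho(\tau)=\max_{\|u\|=\|e\|=1}\Big[\frac{\sigma_K(u+\tau e)+\sigma_K(u-\tau e)}2-\sigma_K(u)\Big].
\end{equation}
The function $\rho$ is convex and non-decreasing, with $\rho(0)=0$.

\subsection{Every Body Is Approximately Strongly Convex}

The following lemma is in the spirit of Figiel's estimates for moduli of norms~\cite{figiel}.

\begin{lemma}\label{lem:quad}
Let $\tau\in(0,1]$ and $\rho:=\rho(\tau)$. Then $\rho\ge\tau^2D/8$. Moreover, if $\|u\|=1$ and $x$ maximizes $\ip u\cdot$ over $K$, then
$$\ip u{x-y}\ \ge\ \frac{\tau^2}{16\rho}\|x-y\|^2-\frac\rho4\qquad\text{for all }y\in K.$$
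\end{lemma}
\begin{proof}
Take a plane containing the direction of a diameter of $K$. The average of $\sigma_K$ over the unit circle of this plane is at least $D/\pi$. Averaging the bracket in \eqref{eq:dual} over this circle, with $e\perp u$ in the plane, gives $\rho\ge(\sqrt{1+\tau^2}-1)D/\pi\ge\tau^2D/8$.

For the second claim write $y-x=-\Delta u+be$, with $e\perp u$ a unit vector, $b\ge0$ and $\Delta=\ip u{x-y}\in[0,D]$. Let $f(j):=\sigma_K(u+j\tau e)$ and $n_j:=\|u+j\tau e\|\ge1$. By homogeneity, \eqref{eq:dual} and the convexity of $\rho$,
$$f(j+1)+f(j-1)-2f(j)\ \le\ 2n_j\,\rho(\tau/n_j)\ \le\ 2\rho.$$
Summing with weights $k-|j|$ gives $f(k)+f(-k)-2f(0)\le2k^2\rho$ for every integer $k\ge0$. Testing $f(k)$ with $y$ and $f(-k)$ with $x$, we get $\Delta\ge k\tau b-2k^2\rho$. The integer $k$ nearest to $\frac{\tau b}{4\rho}$ yields $\Delta\ge\frac{\tau^2b^2}{8\rho}-\frac\rho2$. By the first claim, also $\Delta\ge\frac{\Delta^2}D\ge\frac{\tau^2\Delta^2}{8\rho}$. Averaging these two bounds proves the lemma.
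\end{proof}

Apply the lemma to two points $y,y'\in K$ and average. Since $u$ is arbitrary,
\begin{equation}\label{eq:depth}
\dist\Big(\frac{y+y'}2,\partial K\Big)\ \ge\ \frac{\tau^2}{64\rho(\tau)}\|y-y'\|^2-\frac{\rho(\tau)}4.
\end{equation}
Together with \eqref{eq:rho}, this gives
\begin{equation}\label{eq:rhodouble}
\rho(a\tau)\le5a^2\rho(\tau)\qquad\text{for }a\ge1\text{ and }\tau\in(0,1].
\end{equation}

\subsection{Turning a Curved Set into Curved Gains}

Both models reduce to the following \emph{weighted game}, with a parameter $\alpha\in(0,1]$. In round $t$ the algorithm is shown a compact convex set $\cG_t$ of diameter at most $2$, all of whose points have norm at least $\alpha$. It plays $x_t\in K$. It then sees $g_t\in\cG_t$, a weight $c_t>0$ and a scale $\tau_t\in(0,1]$. Let $C_t$ be the total weight up to and including round $t$.

As in~\cite{dekel,bhaskara}, we run an inner algorithm on strongly concave surrogates and push its iterate to the boundary of $K$. Here the push is a saddle point, a device also used in response-based approachability~\cite{BS}.

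\begin{lemma}\label{lem:weighted}
There is an algorithm with the following guarantee for all $n$ and $B\ge1$. If $\sum_{j=t}^n(c_j/C_j)^2\le B\tau_t^2$ for all $t\le n$, then
$$\max_{y\in K}\sum_{t\le n}c_t\ip{g_t}{y-x_t}\ \le\ \frac{17B}\alpha\sum_{t\le n}c_t\,\rho(\tau_t).$$
\end{lemma}
\begin{proof}
The algorithm maintains a point $w_t\in\R^d$, arbitrary in the first round. It computes a saddle point $(x_t,m_t)$ of $\max_{x\in K}\min_{m\in\cG_t}\ip m{x-w_t}$ and plays $x_t$. Thus $x_t$ maximizes $\ip{m_t}\cdot$ over $K$, and $\xi_t:=g_t-m_t$ satisfies $\|\xi_t\|\le2$ and $\ip{\xi_t}{x_t-w_t}\ge0$. Define
$$\mu_t:=\frac{\alpha\tau_t^2}{8\rho(\tau_t)},\qquad q_t(y):=c_t\Big[\ip{\xi_t}{y-x_t}-\frac{\mu_t}2\|y-x_t\|^2\Big].$$
Let $w_{t+1}$ maximize $\sum_{i\le t}q_i$ over $\R^d$, and let $Q_t$ be the maximum value. Lemma~\ref{lem:quad} with $u=m_t/\|m_t\|$ gives, for all $y\in K$,
$$c_t\ip{g_t}{y-x_t}\ \le\ q_t(y)+c_t\rho(\tau_t)/4.$$
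So it suffices to bound $Q_n$.

Put $\Lambda_t:=\sum_{i\le t}c_i\mu_i$ and $Q_0=\Lambda_0=0$. Then $\sum_{i<t}q_i(y)=Q_{t-1}-\frac{\Lambda_{t-1}}2\|y-w_t\|^2$. Let $o:=(\Lambda_{t-1}w_t+c_t\mu_tx_t)/\Lambda_t$, which lies on the segment $[w_t,x_t]$. By the saddle-point property and by convexity,
$$\ip{\xi_t}{y-x_t}\le\ip{\xi_t}{y-o},\qquad\Lambda_{t-1}\|y-w_t\|^2+c_t\mu_t\|y-x_t\|^2\ge\Lambda_t\|y-o\|^2.$$
Hence $Q_t-Q_{t-1}\le c_t^2\|\xi_t\|^2/(2\Lambda_t)\le2c_t^2/\Lambda_t$. By Cauchy--Schwarz, $C_t^2\le\Lambda_t\sum_{i\le t}c_i/\mu_i$. Therefore
$$Q_n\ \le\ 2\sum_{i\le n}\frac{c_i}{\mu_i}\sum_{t=i}^n\frac{c_t^2}{C_t^2}\ \le\ \frac{16B}\alpha\sum_{i\le n}c_i\,\rho(\tau_i).\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:growth}}

\paragraph{Hints.}
Let $\cG_t:=\{g:\|g\|\le1,\ \ip{h_t}g\ge\gamma\}$, so $\alpha=\gamma$. Pass the gain $g_t/\|g_t\|$ to the weighted game with weight $c_t=\|g_t\|$, discarding rounds with $g_t=0$. Prepend one dummy round with weight $1$ and a unit gain vector. This changes the regret by at most $D\le8\rho(1)$.

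Take $\tau_t:=C_t^{-1/2}$. Since $c_j\le1$,
$$\sum_{j\ge t}\frac{c_j^2}{C_j^2}\ \le\ \frac1{C_t}+\sum_{j>t}\Big(\frac1{C_{j-1}}-\frac1{C_j}\Big)\ \le\ 2\tau_t^2,$$
so Lemma~\ref{lem:weighted} applies with $B=2$. By monotonicity of $\rho$,
$$\sum_tc_t\,\rho(\tau_t)\ \le\ \rho(1)+\int_1^{T+1}\rho(s^{-1/2})\,ds\ \le\ 2\sum_{t\le T}\rho(t^{-1/2}).$$
This proves the upper bound with $C_\gamma=O(1/\gamma)$.

\paragraph{Growth condition.}
The idea is that the running sum acts as a hint for a modified gain. Let $p:=\lceil2/\gamma\rceil$, and play arbitrarily in the first $p$ rounds. For $t>p$, run the weighted game with
$$g'_t:=g_t+\frac p{t-1}\,s_{t-1},\qquad c_t:=\binom{t-1}p,\qquad\tau_t:=t^{-1/2}.$$
Let $\cG_t$ be the unit ball centered at $\frac p{t-1}s_{t-1}$. This center has norm at least $2$, so $\alpha=1$. We have $C_t=\binom t{p+1}=\frac{t\,c_t}{p+1}$, so Lemma~\ref{lem:weighted} applies with $B=2(p+1)^2$. With $c_p:=0$, we also have $c_t-c_{t-1}=\frac p{t-1}c_t$, and hence $c_tg'_t=c_ts_t-c_{t-1}s_{t-1}$.

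The regret in the original game is $\sum_te_t$, where $e_t:=\sigma_K(s_t)-\sigma_K(s_{t-1})-\ip{g_t}{x_t}\le D$. Since $\sigma_K(s_{t-1})\ge\ip{s_{t-1}}{x_t}$, for $t>p$ we get
$$c_te_t\ \le\ c_t\sigma_K(s_t)-c_{t-1}\sigma_K(s_{t-1})-c_t\ip{g'_t}{x_t}.$$
Summed over $p<t\le n$, the right-hand side is exactly the regret in the weighted game. So for every $n$,
$$\sum_{p<t\le n}c_t\big(e_t-17B\rho(\tau_t)\big)\le0.$$
Since $1/c_t$ is positive and decreasing, summation by parts gives $\sum_{p<t\le T}\big(e_t-17B\rho(\tau_t)\big)\le0$. The first $p$ rounds contribute at most $pD\le8p\rho(1)$. This proves the upper bound with $C_\gamma=O(1/\gamma^2)$.

\paragraph{Lower bound.}
Fix $n\le T$. Let $a:=\frac{1-\gamma}{1+\gamma}$ and $\tau:=a/\sqrt{2n}$, and let $u,e$ attain the maximum in \eqref{eq:dual}. Take $\cG:=\{\frac{u\pm ae}{1+a}\}$. Both vectors have norm at most $1$, and inner product at least $\gamma$ with $u$. So every sequence from $\cG$ satisfies the growth condition and admits the constant hint $u$.

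The distributions $P_\pm$ on $\cG$ with means $\frac{u\pm\tau e}{1+a}$ satisfy $J(P_+,P_-)=\frac{\rho(\tau)}{1+a}$. By \eqref{eq:hell} they also satisfy $H(P_+,P_-)^2\le2\tau^2/a^2=1/n$. Using \eqref{eq:rhodouble}, the game $(K,\cG)$ therefore has $\kappa(n)\ge\frac{a^2}{20}\,n\rho(n^{-1/2})$. Now apply \eqref{eq:lower}.

\paragraph{Comparing the bounds.}
Let $\Gamma$ be the maximum in the lower bound. Then $\rho(t^{-1/2})\le\Gamma/(t\log\frac{eT}t)$ for all $t\le T$, and these terms sum to at most $\Gamma\,(1+\log\log(eT))$.\qed

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
If $K$ is $q$-uniformly convex, then \eqref{eq:rho} gives $\rho(\tau)=O(\tau^{q/(q-1)})$. This yields the stated upper bounds for $q=2$ and for $q>2$. For the $\ell_q$ ball, taking $u$ and $e$ to be two distinct coordinate vectors in \eqref{eq:dual} gives $\rho(\tau)=\Omega(\tau^{q/(q-1)})$. The lower bound with $n=T$ then matches.

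If $U_T=O(\log T)$, then fixing $n$ and letting $T\to\infty$ shows that $\sup_nn\rho(n^{-1/2})<\infty$. Letting $\tau=n^{-1/2}\to0$ in \eqref{eq:depth} shows that $K$ is strongly convex.

Finally, if $\partial K$ contains a segment of length $\varepsilon>0$, then $\rho(\tau)\ge\tau\varepsilon/2$ and $U_T=\Omega(\sqrt T)$. Otherwise, by compactness, the maximizers in \eqref{eq:rho} satisfy $\|x-y\|\to0$ as $\tau\to0$. Then $\rho(\tau)=o(\tau)$, and $U_T=o(\sqrt T)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AABR} J.~Abernethy, A.~Agarwal, P.~Bartlett, and A.~Rakhlin. A stochastic view of optimal regret through minimax duality. COLT, 2009.
\bibitem{ALST} J.~Abernethy, C.~Lee, A.~Sinha, and A.~Tewari. Online linear optimization via smoothing. COLT, 2014.
\bibitem{BS} A.~Bernstein and N.~Shimkin. Response-based approachability with applications to generalized no-regret problems. JMLR, 2015.
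\bibitem{bhaskara} A.~Bhaskara, A.~Cutkosky, R.~Kumar, and M.~Purohit. Online learning with imperfect hints. ICML, 2020.
\bibitem{dekel} O.~Dekel, A.~Flajolet, N.~Haghtalab, and P.~Jaillet. Online learning with a hint. NIPS, 2017.
\bibitem{dewasurendra} P.~Dewasurendra. Dirichlet Follow-the-Leader closes the gap in simultaneous multiclass U-calibration. arXiv:2608.06656.
\bibitem{DT} Z.~Ditzian and V.~Totik. \emph{Moduli of Smoothness}. Springer, 1987.
\bibitem{DL} D.~Donoho and R.~Liu. Geometrizing rates of convergence, II. Ann.\ Statist., 1991.
\bibitem{vanErven} T.~van Erven, P.~Gr\"unwald, N.~Mehta, M.~Reid, and R.~Williamson. Fast rates in statistical and online learning. JMLR, 2015.
\bibitem{figiel} T.~Figiel. On the moduli of convexity and smoothness. Studia Math., 1976.
\bibitem{FJ} A.~Flajolet and P.~Jaillet. No-regret learnability for piecewise linear losses. arXiv:1411.5649.
\bibitem{FLMS} R.~Frongillo, H.~Luo, N.~Mehta, and J.~Schneider. Near-optimal regret in U-calibration for every proper loss. arXiv:2612.25866.
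\bibitem{GSJ} K.~Gatmiry, J.~Schneider, and S.~Jegelka. Computing optimal regularizers for online linear optimization. arXiv:2410.17336.
\bibitem{HAK} E.~Hazan, A.~Agarwal, and S.~Kale. Logarithmic regret algorithms for online convex optimization. Machine Learning, 2007.
\bibitem{huang} R.~Huang, T.~Lattimore, A.~Gy\"orgy, and C.~Szepesv\'ari. Following the leader and fast rates in online linear prediction: curved constraint sets and other regularities. JMLR, 2017.
\bibitem{kerdreux} T.~Kerdreux, A.~d'Aspremont, and S.~Pokutta. Projection-free optimization on uniformly convex sets. AISTATS, 2021.
\bibitem{lindenstrauss} J.~Lindenstrauss. On the modulus of smoothness and divergent series in Banach spaces. Michigan Math.\ J., 1963.
\bibitem{molinaro} M.~Molinaro. Curvature of feasible sets in offline and online optimization. arXiv:2002.03213.
\bibitem{SST} N.~Srebro, K.~Sridharan, and A.~Tewari. On the universality of online mirror descent. NIPS, 2011.
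\bibitem{TI} T.~Tsuchiya and S.~Ito. Fast rates in stochastic online convex optimization by exploiting the curvature of feasible sets. NeurIPS, 2024.
\bibitem{vovk} V.~Vovk. A game of prediction with expert advice. J.\ Comput.\ System Sci., 1998.
\bibitem{wei} C.-Y.~Wei. Follow the Perturbed Leader for linear bandits: $\sqrt T$ regret over general action sets. arXiv:2610.17818.
\end{thebibliography}

\end{document}
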